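\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newcommand{\gs}{\gamma_{\rm sp}}
\newcommand{\rs}{\rho_{\rm sp}}
\newcommand{\Ms}{M_\odot}

\begin{document}

\title{Network-independent limits and multiband gains in gravitational-wave measurements of dark matter spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we derive analytic bounds on the Fisher errors for the density $\rs$ and slope $\gs$ of a dynamic dark matter spike around an intermediate-mass ratio inspiral. An earlier forecast found that the deci-Hz detector GWSat measures $\rs$ to better than $1\%$, and that ground-based detectors improve $\gs$ by over $15\%$ but $\rs$ by less than $0.1\%$. For the same spike, we show that every network observing above $0.1$ Hz obeys $67\le\sigma(\ln\rs)/\sigma(\gs)\le113$, whatever its noise curves. Under the assumptions of that forecast, the GWSat error on $\rs$ is at least $13\%$ for a $100\Ms$ primary. We then marginalize over the chirp mass, mass ratio, spin, and coalescence time and phase. For the same primary, a ground network of third-generation sensitivity more than halves the errors on both $\gs$ and $\ln\rs$. Sub-percent accuracy survives for the density at a pivot radius deep inside the spike, which multiband observations measure to $0.81\%$ or better for a $400\Ms$ primary at 1 Gpc.
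\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Since the detection of GW150914~\cite{GW150914}, gravitational waves (GWs) have become a precise probe of compact binaries. The Einstein Telescope (ET)~\cite{Hild} and Cosmic Explorer (CE)~\cite{Srivastava} will follow these systems down to a few hertz. Deci-Hz missions such as GWSat and IndIGO-D~\cite{Tahelyani,Sharma} would add months of the earlier inspiral, during which weak environmental forces can accumulate a measurable phase shift.

One such environment is the dark matter (DM) spike that forms around an adiabatically growing black hole~\cite{Gondolo}. In an intermediate-mass ratio inspiral (IMRI), dynamical friction from the spike speeds up the orbital decay. Eda \textit{et al.}~\cite{Eda} estimated how well a static spike could be measured in this way. Kavanagh \textit{et al.}~\cite{Kavanagh} showed that the binary depletes the spike, and Coogan \textit{et al.}~\cite{Coogan} built a phase model that includes this feedback. They also replaced the normalization $\rs$ by the density at $10^{-6}$ pc. Their model was later applied to ground-based detectors~\cite{Cole} and used to study waveform biases~\cite{Wilcox}.

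Combining frequency bands can break parameter degeneracies~\cite{Sesana,Datta}. A recent example is the improvement of scalar-charge bounds when the late inspiral is observed~\cite{Gliorio}. For DM spikes, the closest work is that of Tahelyani, Bhattacharyya and Sengupta~\cite{Tahelyani}, who combined GWSat, CE and ET. They used a Newtonian phase with the coalescence time and phase held fixed, and reported GWSat errors below $1\%$ on both $\rs$ and the slope $\gs$ for all the masses they studied. Below $400\Ms$, adding CE and ET improved $\gs$ by more than $15\%$ at the best sky position, but improved $\rs$ by less than $0.1\%$.

In this work, we replace the numerical inversion of the Fisher matrix by inequalities. Our tools come from the classical theory of Chebyshev systems~\cite{Karlin}. They apply because the dephasing of Ref.~\cite{Coogan} stays positive under the differential operator that removes the vacuum phase. We obtain four results:
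\begin{enumerate}
\item The errors on $\ln\rs$ and $\gs$ are tied together for every network and every noise curve, and so are their multiband gains.
\item The sub-percent error on $\rs$ reported in Ref.~\cite{Tahelyani} is unattainable for primaries of $100$--$300\Ms$, even with the parameter set used there.
\item With all vacuum parameters through 1.5 post-Newtonian (PN) order free, ground-based data more than halve both errors for a $100\Ms$ primary.
\item With the same parameters free, the density at a pivot radius is measured to between $1.9\%$ and $0.81\%$, or better, for primaries of $100$--$400\Ms$.
\end{enumerate}

Section~\ref{sec:model} describes the waveform and establishes the positivity property. Section~\ref{sec:fisher} sets up the Fisher analysis and our bounding methods. The results are derived in Sec.~\ref{sec:results}, and Sec.~\ref{sec:conclusion} discusses their scope. We set $G=c=1$.

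\section{Gravitational waves from an IMRI in a dynamic dark matter spike}
\label{sec:model}

We take the system of Ref.~\cite{Tahelyani}: a circular, face-on binary at $D_L=1$ Gpc, with detector-frame masses $m_1\ge100\Ms$ and $m_2=1.4\Ms$. Its total mass is $M$, its chirp mass $\mathcal M$, and its symmetric mass ratio $\nu$. The initial spike is
\begin{equation}
\rho(r)=\rs\left(\frac{r_{\rm sp}}{r}\right)^{\gs},\qquad
r_{\rm sp}^3=\frac{(3-\gs)\,0.2^{3-\gs}m_1}{2\pi\rs},
\end{equation}
with fiducial values $\rs=226\Ms/{\rm pc}^3$ and $\gs=7/3$. At fixed $r$,
\begin{equation}
\delta\ln\rho(r)=\tfrac29\,\delta\ln\rs+\left[\ln(r_{\rm sp}/r)+0.085\right]\delta\gs .
\label{eq:drho}
\end{equation}

At GW frequency $f$ the separation is $r=(M/\pi^2f^2)^{1/3}$, and the vacuum phase left until merger is $\Phi^{\rm V}=(\pi\mathcal Mf)^{-5/3}/16$. Using ${}_2F_1(1,1;2;-1/z)=z\ln(1+1/z)$, the dephasing of Refs.~\cite{Coogan,Wilcox} can be written as
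\begin{align}
\Delta\Phi&=\frac{5}{8-\gs}\,\Phi^{\rm V}\epsilon\,z\,W(z),&
W(z)&=1-z\ln(1+1/z)=\int_0^1\frac{t\,dt}{t+z},\label{eq:dephasing}\\
\epsilon&=\frac{5\pi M^4\rho(r)\,\xi\ln\Lambda}{8m_1^2(\pi Mf)^{11/3}},&
z&=(f/f_b)^{5/3}.
\end{align}
Here $\Lambda=\sqrt{m_1/m_2}$, and $\xi=1-I_{1/2}(\gs-\frac12,\frac32)\simeq0.58$, where $I$ is the regularized incomplete beta function. The break frequency is
\begin{equation}
f_b=0.8163\,{\rm Hz}\left(\frac{m_1}{10^3\Ms}\right)^{-1.4412}\left(\frac{m_2}{\Ms}\right)^{0.4511}\left(1-0.4971\ln\frac{\gs}{1.4396}\right).
\end{equation}

\subsection{Gravitational-wave phase in the frequency domain}

Let $f_0=0.1$ Hz, $x=\ln(f/f_0)$ and $D=d/dx$, so that $z=z_0e^{5x/3}$. Equation~\eqref{eq:dephasing} becomes
\begin{equation}
\Delta\Phi=H(x)W(z),\qquad H=(1+b)\psi_0e^{-bx},\qquad b=\frac{11-2\gs}{3}=\frac{19}{9},
\end{equation}
which defines $\psi_0$. Table~\ref{tab:constants} lists the constants. In the stationary phase approximation, the Fourier phase is $\Psi=\Psi^{\rm V}-\psi$, where $(1-D)\psi=\Delta\Phi$. The solution that decays at high frequency is
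\begin{equation}
\psi(x)=\int_0^\infty e^{-\tau}\Delta\Phi(x+\tau)\,d\tau .
\label{eq:psi}
\end{equation}

\begin{table}[t]
\caption{Constants of the waveform, and the amplitude $A_1$ of Eq.~\eqref{eq:norm}.}
\label{tab:constants}
\begin{tabular}{ccccc}
\toprule
$m_1/\Ms$ & $f_b$ [Hz] & $z_0$ & $\psi_0$ [rad] & $A_1$\\
\midrule
100 & 19.9 & $1.47\times10^{-4}$ & 289.2 & 397.1\\
150 & 11.1 & $3.89\times10^{-4}$ & 326 & 455\\
300 & 4.09 & $2.06\times10^{-3}$ & 393 & 574\\
400 & 2.70 & $4.10\times10^{-3}$ & 422 & 631\\
\bottomrule
\end{tabular}
\end{table}

A dot denotes $\partial/\partial\gs$ at fixed $f$ and $\rs$. Differentiation gives $\partial\psi/\partial\ln\rs=\frac29\psi$ and
\begin{equation}
\dot z/z=c_b=0.4672,\qquad \dot H/H=g_0+\tfrac23x,\qquad g_0=19.96\pm0.01 .
\label{eq:g0}
\end{equation}
The main contribution to $g_0$ is $\ln(r_{\rm sp}/r)=18.84$ at $f_0$. It is almost independent of mass, because $r_{\rm sp}\propto m_1^{1/3}$ and $r\propto M^{1/3}$. The other contributions are $0.085$ from Eq.~\eqref{eq:drho}, $1/(8-\gs)=0.176$, $\dot\xi/\xi=0.39$, and $c_b$.

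Through 1.5PN order, $\Psi^{\rm V}$ is a linear combination of the functions~\cite{Cutler}
\begin{equation}
e^{-ax},\qquad a\in\mathcal V=\{-1,\,0,\,\tfrac23,\,1,\,\tfrac53\}.
\end{equation}
Their five coefficients are equivalent to the coalescence time $t_c$, the coalescence phase $\phi_c$, the spin-orbit parameter, $\nu$ and $\mathcal M$.

\subsection{Removing the vacuum terms}

For a subset $S\subseteq\mathcal V$ of unknown vacuum terms, define
\begin{equation}
L_S=\prod_{a\in S}(-D-a),\qquad G_S=\frac{L_S\dot\psi}{L_S\psi}.
\end{equation}
The operator $L_S$ annihilates exactly those terms. We drop the subscript when $S=\mathcal V$. We now show that, for every $S$ and every $x$,
\begin{equation}
L_S\psi>0,\qquad 15.0\le G_S(x)-\tfrac23x\le20.9 .
\label{eq:key}
\end{equation}

Put $\theta=z\,d/dz$ and $c_a=\frac35(b-a)$. Then $L\psi=(5/3)^4HY$, where
\begin{equation}
Y=(\tfrac{19}{15}-\theta)(\tfrac{13}{15}-\theta)(\tfrac{10}{15}-\theta)(\tfrac4{15}-\theta)W .
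\end{equation}
Let $p=z/(1+z)$. We have $(1-\theta)W=1-p$ and $\theta p=p(1-p)$, from which
\begin{align}
Y&=(1-p)\left[\tfrac{688}{3375}+\tfrac2{15}p-\tfrac{28}{15}p^2+6p^3\right]-\tfrac{88}{10125}W,\nonumber\\
(1-\theta)Y&=(1-p)\left[\tfrac{1976}{10125}+\tfrac{688}{3375}p+\tfrac{32}{15}p^2-\tfrac{88}5p^3+24p^4\right]\equiv(1-p)\,q_1,\label{eq:Y}\\
\partial_cY&=(1-p)\left[\tfrac43+\tfrac65p+8p^2\right]+\tfrac{238}{3375}W.\nonumber
\end{align}
Here $\partial_c$ is the derivative under a common shift of all the $c_a$. Since $0<W\le1-p$, we have $Y\ge(1-p)q$ and $\partial_cY\le(1-p)q_2$, with
\begin{equation}
q=\tfrac{1976}{10125}+\tfrac2{15}p-\tfrac{28}{15}p^2+6p^3,\qquad q_2=\tfrac{4738}{3375}+\tfrac65p+8p^2 .
\end{equation}
On $0\le p\le1$, the polynomials $q$, $q_1$, $2.1q-q_1$ and $11q-q_2$ are positive. Their minima are $0.19$, $0.098$, $0.18$ and $0.029$, near $p=0.16$, $0.44$, $0.15$ and $0.28$. Hence
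\begin{equation}
Y>0,\qquad -1.1\,Y\le\theta Y\le Y,\qquad 0<\partial_cY\le11\,Y .
\label{eq:Ybounds}
\end{equation}
Because $\dot c_a=-2/5$,
\begin{equation}
G=g_0+\tfrac23x+c_b\frac{\theta Y}{Y}-\frac25\frac{\partial_cY}{Y},
\label{eq:G}
\end{equation}
and Eq.~\eqref{eq:key} follows for $S=\mathcal V$.

A factor $-D-a$ is removed from $L$ by the map $F\mapsto\int_0^\infty e^{a\tau}F(x+\tau)\,d\tau$. This map converges since $a<b$, preserves positivity, and does not depend on $\gs$. So $L_S\psi>0$, and $G_S(x)$ is an average of $G(x')$ over $x'\ge x$. This proves the lower bound for every $S$.

For the upper bound, Eq.~\eqref{eq:G} holds for $G_S$ with $Y$ replaced by $Y_S=\prod_{a\notin S}(c_a-\theta)^{-1}Y$. This function inherits $\theta Y_S\le Y_S$. If $-1\in S$, then $\partial_cY_S=\sum_{a\in S,\,a\ne-1}Y_{S\setminus\{a\}}\ge0$. Otherwise the factor $(c_{-1}-\theta)^{-1}$, with $c_{-1}=28/15$, contributes the extra term
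\begin{equation}
-\int_0^\infty e^{-c_{-1}\tau}Y_S(ze^\tau)\,d\tau\ge-\tfrac{15}{13}Y_S .
\end{equation}
In both cases $G_S-\frac23x\le g_0+c_b+\frac6{13}\le20.9$, which completes the proof.

We also need to control the effect of the break at $f_b$. Let $U=Y(z)/Y(0)$ and $P=\prod_{a\in\mathcal V}(b-a)=4.685$. Then
\begin{equation}
L\psi=P\psi_0e^{-bx}U,\qquad G=G_0+\tfrac23x+\dot U/U,\qquad G_0=g_0-2.877=17.08\pm0.01 .
\label{eq:U}
\end{equation}
From Eq.~\eqref{eq:Y},
\begin{align}
\theta U&=z(1-p)^2\left[0.0445J-0.361-20.50p+120.93p^2-122.98p^3\right],\label{eq:thU}\\
\theta\dot U&=z(1-p)^2\left[0.2935J-0.956-105.66p+595.35p^2-809.65p^3+287.27p^4\right].
\end{align}
The function $J=\int_0^1t(1+z)^2(t+z)^{-2}dt$ is positive and decreasing, with $J(1.4\times10^{-4})<7.9$ and $J(0.1)>1.8$. All our signals have $z\ge1.4\times10^{-4}$. Taking the extrema of the polynomials in this range gives
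\begin{equation}
-1.1z\le\theta U,\;U-1\le1.25z,\qquad |\theta\dot U|,\;|\dot U|\le5.2z .
\label{eq:Ubounds}
\end{equation}
The bounds on $U-1$ and $\dot U$ follow by integration from $z=1.4\times10^{-4}$, where these equal $0.03z$ and $1.65z$. In the same way,
\begin{equation}
\theta U\le0,\qquad-4.8z\le\theta\dot U\le0.005,\qquad\dot U\le0.034\qquad(z\le0.1).
\label{eq:Usmall}
\end{equation}
Finally, $U\ge(1-p)q(p)/q(0)\ge0.78$ for $z\le11$.

\section{Multiband parameter estimation}
\label{sec:fisher}

\subsection{Multiband Fisher analysis}

For independent detectors with stationary Gaussian noise, the phase parameters have the Fisher matrix~\cite{Cutler}
\begin{equation}
\Gamma_{ij}=\langle\partial_i\Psi,\partial_j\Psi\rangle,\qquad
\langle F_1,F_2\rangle=4\sum_{\rm det}\int F_1F_2\,\frac{|\tilde h|^2}{S_n}\,df .
\end{equation}
The overall amplitude decouples and is absorbed by $D_L$. As in Ref.~\cite{Tahelyani}, the source angles are known and the signal ends at $f_{\rm ISCO}=(6^{3/2}\pi M)^{-1}$.

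We neglect two small terms in the derivatives. The first is the dependence of the antenna patterns on intrinsic parameters, which is suppressed by $1/(f\times1\,{\rm day})\lesssim10^{-4}$. The second is the mass dependence of $\psi$ compared with that of $\Psi^{\rm V}$. For the systems in Table~\ref{tab:constants}, $\psi_0$ is below $3\times10^{-4}$ of the Newtonian term and below $10^{-2}$ of the 1PN term. Our inequalities refer to the Fisher matrix so defined.

Let $\Pi$ be the orthogonal projection that removes the unknown vacuum terms. After marginalization, the Fisher quadratic form and the slope error are
\begin{equation}
\left\|\Pi\left(\tfrac29\psi\,\delta\ln\rs+\dot\psi\,\delta\gs\right)\right\|^2,\qquad
\sigma(\gs)^{-1}=\min_\kappa\|\Pi(\dot\psi-\kappa\psi)\| .
\label{eq:form}
\end{equation}
Write $\kappa=G_0+\frac23k$ and $\chi=\dot\psi-\kappa\psi$. Equation~\eqref{eq:U} gives
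\begin{align}
L\chi&=P\psi_0e^{-bx}R,& R&=\tfrac23(x-k)U+\dot U,\nonumber\\
(D+b)L\chi&=P\psi_0e^{-bx}R',& R'&=\tfrac23U+\tfrac{10}9(x-k)\,\theta U+\tfrac53\,\theta\dot U .
\label{eq:R}
\end{align}

\subsection{Detector configurations}

GWSat covers $0.1$--$5$ Hz, that is, $0\le x\le T=\ln50$. All our binaries cross this band in less than a year. Its noise is $S_n^{1/2}=10^{-23}(1+e^{-x}+e^{-2x})\,{\rm Hz}^{-1/2}$~\cite{Tahelyani}. With $Q^2=F_+^2+F_\times^2$ and $S_0=10^{-46}\,{\rm Hz}^{-1}$,
\begin{equation}
\|F\|^2=A_1^2\int Q^2F^2w\,dx,\qquad
A_1^2=\frac{5\mathcal M^{5/3}}{6(\pi f_0)^{4/3}D_L^2S_0},\qquad w=e^{-4x/3}\frac{S_0}{S_n}.
\label{eq:norm}
\end{equation}
For GWSat, maximizing $we^{2x/3}$ shows that
\begin{equation}
w\le Ce^{-2x/3},\qquad C=0.233 .
\label{eq:C}
\end{equation}
Section~\ref{sec:ratio} allows any antenna response, and Sec.~\ref{sec:floor} uses only $Q\le1$. Elsewhere we use the sky average $Q^2=2/5$ and write $A=\sqrt{2/5}\,A_1$.

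For CE and the triangular ET, the effective noise is given by $S_G^{-1}=S_{\rm CE}^{-1}+\frac94S_{\rm ET}^{-1}$. We assume only that
\begin{equation}
S_G^{1/2}\le6.5\times10^{-25}\left(\frac{f}{10\,{\rm Hz}}\right)^{-2/3}{\rm Hz}^{-1/2}\qquad(7\ {\rm Hz}\le f\le43\ {\rm Hz}),
\label{eq:ground}
\end{equation}
which gives $w\ge1/2$ there. This envelope is meant to represent the combined designs~\cite{Hild,Srivastava}. Any further sensitivity can only lower the multiband errors.

\subsection{Setup for the error bounds}

We use two standard facts~\cite{Karlin}, whose proofs are short. Let $\mathcal L=\pm\prod_{j=1}^n(D+a_j)$, with distinct real $a_j$ and kernel $\mathcal N$. Fix $F_0$ with $\mathcal LF_0>0$. Let $X$ consist of $n+1$ distinct points or disjoint intervals, and call the values or means of $F$ on them its data.

First, there is a unique linear combination $\ell_X$ of the data that vanishes on $\mathcal N$ and has $\ell_X(F_0)=1$. It satisfies
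\begin{equation}
\ell_X(F)=\mathrm E_X\!\left[\mathcal LF/\mathcal LF_0\right],
\label{eq:avg}
\end{equation}
where $\mathrm E_X$ is a probability average over the smallest interval containing $X$.

To see this, note that each factor $D+a=e^{-ax}De^{ax}$ removes at most one zero, by Rolle's theorem. A nonzero element of $\mathcal N$ therefore has at most $n-1$ zeros. The data of $\mathcal N$ thus fill a hyperplane, whose normal defines $\ell_X$. If $\ell_X(F)=0$, then $F-u$ has $n+1$ zeros for some $u\in\mathcal N$, so $\mathcal LF$ has a zero. Hence $\ell_X$ has one sign on the convex set $\{\mathcal LF>0\}$. It is a positive, normalized functional of $\mathcal LF/\mathcal LF_0$, which is Eq.~\eqref{eq:avg}.

Second, if $\Pi$ removes $\mathcal N$, there is a positive measure $\mu$ on $(n+1)$-tuples of observed frequencies such that
\begin{equation}
\langle\Pi F_1,\Pi F_2\rangle=\int\ell_X(F_1)\,\ell_X(F_2)\,d\mu(X).
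\label{eq:andreief}
\end{equation}
Indeed, the left side is a bordered Gram determinant divided by the Gram determinant of $\mathcal N$. Andr\'eief's identity, the continuous Cauchy--Binet formula, writes the numerator as an integral of a product of two determinants. At each $X$ these are the same multiple of $\ell_X(F_1)$ and $\ell_X(F_2)$. Equations~\eqref{eq:avg} and \eqref{eq:andreief} imply the comparison rule
\begin{equation}
|\mathcal LF_1|\le\mathcal LF_2\quad\Longrightarrow\quad\|\Pi F_1\|\le\|\Pi F_2\| .
\label{eq:compare}
\end{equation}

\emph{Limiting the information in GWSat.} Let $(D+b)LF=Pe^{-sx}$ with $s>0$. Let $d(s)$ be the distance of $F$ from the kernel of $(D+b)L$ in the norm $(\int_0^TF^2w\,dx)^{1/2}$. Put $\beta=s+\frac13$ and $\Sigma_j=\sum_{l\ge j}(2l+1)\,i_l(\beta T/2)^2$, where the $i_l$ are modified spherical Bessel functions. Then
\begin{equation}
d(s)^2\le\frac{CP^2Te^{-\beta T}}{\beta^{12}/\Sigma_6+e_1\beta^{10}/\Sigma_5+e_2\beta^8/\Sigma_4},\qquad e_1=\frac{1078}{81},\quad e_2=\frac{397089}{6561}.
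\label{eq:legendre}
\end{equation}

To prove this, use Eq.~\eqref{eq:C} and absorb $e^{-x/3}$ into all functions. The weight becomes the constant $C$, and the kernel is spanned by $e^{-\alpha x}$ with $9\alpha\in\{-6,3,9,12,18,22\}$. A function orthogonal to this kernel has the form $\prod_\alpha(\alpha-D)K$, where $K,\dots,K^{(5)}$ vanish at both ends of $[0,T]$. Integration by parts gives
\begin{equation}
d(s)^2\le CP^2\sup_K\frac{\left(\int Ke^{-\beta x}dx\right)^2}{\int\left[\prod_\alpha(\alpha-D)K\right]^2dx}.
\end{equation}
By Parseval's theorem, the denominator is $\sum_je_{6-j}\int(K^{(j)})^2dx$, where the $e_j$ are the elementary symmetric polynomials in the $\alpha^2$. Also $\int Ke^{-\beta x}dx=\beta^{-j}\int K^{(j)}e^{-\beta x}dx$, and $K^{(j)}$ is orthogonal to polynomials of degree below $j$. Expanding $e^{-\beta x}$ in Legendre polynomials, we find
\begin{equation}
\Big(\int Ke^{-\beta x}dx\Big)^2\le\beta^{-2j}\,Te^{-\beta T}\,\Sigma_j\int(K^{(j)})^2dx .
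\end{equation}
Keeping the terms $j=6,5,4$ proves Eq.~\eqref{eq:legendre}.

For $s=19/9$, $(\Sigma_6,\Sigma_5,\Sigma_4)=(0.4860,\,3.855,\,22.96)$. For $s=4/9$, they are $(1.291\times10^{-7},\,8.20\times10^{-6},\,3.65\times10^{-4})$. Therefore
\begin{equation}
d(19/9)\le1.07\times10^{-4},\qquad d(4/9)\le1.34\times10^{-3}.
\label{eq:d}
\end{equation}

\emph{Constructing multiband estimators.} Let $\ell$ be a combination of means over disjoint bins $B_i$, with coefficients $u_i$. Applied to the measured phase, it has variance $V(\ell)/A^2$, where
\begin{equation}
V(\ell)=\sum_iu_i^2V_i,\qquad V_i=|B_i|^{-2}\int_{B_i}\frac{dx}{w}.
\end{equation}
The error of any unbiased estimator in the linearized model is an upper bound on the Fisher error.

We use three functionals, $\ell_A$, $\ell_B$ and $\ell_C$. Each uses six bins, annihilates the five vacuum terms, and has $\ell(e^{-bx})=1$. These conditions define them exactly, and Table~\ref{tab:bins} gives the rounded solutions. They can be checked from the mean of $e^{-ax}$ over $[x_1,x_2]$, which is $(e^{-ax_1}-e^{-ax_2})/[a(x_2-x_1)]$. With $\ell_\Delta=\ell_B-\ell_A$, the table gives
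\begin{gather}
\ell_A(xe^{-bx})=-3.036,\quad\ell_\Delta(xe^{-bx})=0.4226,\quad
\ell_A(e^{-4x/9})=-0.742,\quad\ell_\Delta(e^{-4x/9})=-0.637,\label{eq:values}\\
V(\ell_A)^{1/2}\le990,\qquad V(\ell_\Delta)^{1/2}\le1470,\qquad V(\ell_C)^{1/2}\le1055 .\label{eq:variances}
\end{gather}

\begin{table}[t]
\caption{Bins in $x=\ln(f/0.1\,{\rm Hz})$ and the coefficients of the three functionals. The first four rows belong to GWSat. The others belong to the ground network and use $w=1/2$.}
\label{tab:bins}
\begin{tabular}{cccc@{\qquad\quad}ccc}
\toprule
Bin & $V_i$ & $\ell_A$ & $\ell_B$ & Bin & $V_i$ & $\ell_C$\\
\midrule
$[0,0.06]$ & 147.2 & $44.701$ & -- & $[0,0.08]$ & 109.7 & $46.654$\\
$[0.12,0.40]$ & 28.40 & $-90.486$ & $21.563$ & $[0.16,0.48]$ & 24.45 & $-108.050$\\
$[0.52,1.04]$ & 15.33 & $59.523$ & $-74.630$ & $[0.68,1.32]$ & 13.64 & $115.647$\\
$[1.25,2.15]$ & 16.55 & -- & $109.743$ & $[1.70,2.70]$ & 25.16 & $-86.452$\\
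$[4.25,4.55]$ & 6.667 & $-165.52$ & $-447.60$ & $[4.25,4.40]$ & 13.33 & $104.56$\\
$[4.85,5.65]$ & 2.5 & $237.79$ & $604.96$ & $[4.54,4.69]$ & 13.33 & $-72.36$\\
$[5.85,6.05]$ & 10 & $-86.01$ & $-214.04$ & & &\\
\bottomrule
\end{tabular}
\end{table}

\section{Results}
\label{sec:results}

\subsection{Density and slope errors for an arbitrary network}
\label{sec:ratio}

Consider any network that observes between $0.1$ Hz and $f_{\rm ISCO}$ and has a nonsingular Fisher matrix. Let any subset $S$ of the vacuum terms be unknown. For every $m_1\ge100\Ms$,
\begin{equation}
\boxed{\;67\le\frac{\sigma(\ln\rs)}{\sigma(\gs)}\le113,\qquad{\rm corr}(\ln\rs,\gs)\le-0.96\;}
\label{eq:ratio}
\end{equation}

To derive this, note that $0\le x\le6.08$. Equation~\eqref{eq:key} then confines $G_S$ to $[G_-,G_+]=[15,25]$. By Eq.~\eqref{eq:avg}, $\hat G=\ell_X(\dot\psi)/\ell_X(\psi)$ lies in the same interval for every $X$. Let $\mathrm E$ be the average over $X$ with weight proportional to $\ell_X(\psi)^2d\mu$. Equation~\eqref{eq:andreief} turns the Fisher form~\eqref{eq:form} into
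\begin{equation}
\|\Pi\psi\|^2\;\mathrm E\left[\left(\tfrac29\,\delta\ln\rs+\hat G\,\delta\gs\right)^2\right].
\label{eq:moment}
\end{equation}
Inverting this $2\times2$ form gives
\begin{equation}
\frac{\sigma(\ln\rs)}{\sigma(\gs)}=\frac92\sqrt{\mathrm E[\hat G^2]},\qquad
{\rm corr}=-\frac{\mathrm E[\hat G]}{\sqrt{\mathrm E[\hat G^2]}}\le-\frac{2\sqrt{G_-G_+}}{G_-+G_+}.
\label{eq:ratioexact}
\end{equation}
The last step follows from $\mathrm E[(\hat G-G_-)(G_+-\hat G)]\ge0$ and the arithmetic--geometric mean inequality. This proves Eq.~\eqref{eq:ratio}. Physically, $\rs$ is defined eight decades in radius outside the orbit, so a small error in the slope becomes a large error in $\rs$.

The multiband gains are tied together as well. When detectors are added, write $\sigma_{\rm new}/\sigma_{\rm old}=\cos\vartheta$ for each parameter. Then
\begin{equation}
|\vartheta_\rho-\vartheta_\gamma|\le\arcsin\frac{G_+-G_-}{G_++G_-},
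\label{eq:lock}
\end{equation}
where $G_\pm$ refer to the original band. In the linearized model, each new optimal estimator is the orthogonal projection of the old one onto the span of the network's waveform derivatives. So $\vartheta$ is the angle between the old estimator and this subspace. The two old estimators span lines at an angle $\arccos|{\rm corr}|$, and the triangle inequality gives Eq.~\eqref{eq:lock}. For GWSat, $G_+\le23.6$. A $15\%$ improvement in $\gs$ therefore forces at least a $5\%$ improvement in $\ln\rs$.

\subsection{Limits on the spike density from GWSat}
\label{sec:floor}

In Ref.~\cite{Tahelyani} the parameters are $\{\mathcal M,\nu,D_L,\gs,\rs\}$, and $\nu$ enters only through $\psi$. Equation~\eqref{eq:ratio} does not cover that choice, so we treat it directly. For every sky position, the GWSat error obeys
\begin{equation}
\sigma(\ln\rs)\ge\frac{85}{A_1\psi_0\left[3.0\times10^{-3}+2.01\,z_0\ln(1+1/z_0)\right]} .
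\label{eq:floor}
\end{equation}
The right side decreases with mass. It equals $13\%$, $6.3\%$ and $1.3\%$ for $m_1=100$, $150$ and $300\Ms$. A sub-percent error is thus excluded throughout this range.

To prove Eq.~\eqref{eq:floor}, we use the fact that any parameter displacement gives $\sigma(\ln\rs)\ge|\delta\ln\rs|/\|\delta\Psi\|$. Hold $\nu$ fixed and take $\delta\gs=1$ and $\delta\ln\rs=-\frac92(g_0-1)$, whose magnitude exceeds 85. By Eq.~\eqref{eq:g0}, the change in $\Delta\Phi$ is
\begin{equation}
H\left(1+\tfrac23x\right)+H\left[\left(1+\tfrac23x\right)(W-1)+c_b\,\theta W\right].
\end{equation}

Under Eq.~\eqref{eq:psi}, the first term becomes $\frac23\psi_0(x+\frac{51}{28})e^{-bx}$. We subtract the best multiple of $e^{-5x/3}$ by adjusting $\mathcal M$. Using Eq.~\eqref{eq:C} and integrating over all $x\ge0$, the remainder has norm at most $\frac23A_1\psi_0\sqrt C\times9.3\times10^{-3}<3.0\times10^{-3}A_1\psi_0$.

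In the second term, both $1-W$ and $|\theta W|$ are at most $z\ln(1+1/z_0)$. Its contribution to $\psi$ is therefore bounded by
\begin{equation}
\tfrac{28}{13}\,\psi_0z_0\ln(1+1/z_0)\,e^{-4x/9}\left(1.94+\tfrac23x\right).
\end{equation}
By Eq.~\eqref{eq:C}, this has norm at most $2.01A_1\psi_0z_0\ln(1+1/z_0)$. Adding the two norms gives Eq.~\eqref{eq:floor}.

\subsection{Improvement from ground-based detectors}
\label{sec:gain}

From here on, all five vacuum terms are unknown. For $m_1=100\Ms$, where $A\psi_0=7.26\times10^4$, we show that
\begin{equation}
\boxed{\;\begin{array}{lll}
\text{GWSat:}&\sigma(\gs)\ge0.181,\quad&\sigma(\ln\rs)\ge13.9,\\
\text{GWSat + ground:}\quad&\sigma(\gs)\le0.083,&\sigma(\ln\rs)\le6.9.
\end{array}\;}
\label{eq:gain}
\end{equation}
Both errors fall by more than $50\%$. All four numbers scale with $D_L$, so the gains do not depend on distance.

\emph{GWSat alone.} Choose $\kappa$ so that $\Pi\chi$ is orthogonal to $\Pi e^{-bx}$. By Eqs.~\eqref{eq:avg} and \eqref{eq:andreief}, $\kappa$ is an average of $G$ over the band. Hence $k=x_*+\frac32(\dot U/U)(x_*)$ for some $x_*\in[0,T]$. With this choice, $\|\Pi\chi\|$ equals the distance of $\chi$ from the kernel of $(D+b)L$. It can therefore be bounded through $|R'|$, using Eqs.~\eqref{eq:R}, \eqref{eq:compare} and \eqref{eq:d}.

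For $m_1=100\Ms$ we have $z\le0.1\,e^{-5(T-x)/3}$ in the band. Equations~\eqref{eq:Ubounds} and \eqref{eq:Usmall} give $0.89\le U\le1.001$ and $-0.01\le k\le T+0.06$. In particular $(k-x)z\le0.025$. The three terms of $R'$ then satisfy
\begin{equation}
0.593-0.481-0.800\le R'\le0.668+0.031+0.009,
\end{equation}
so $|R'|\le0.71$. It follows that $\sigma(\gs)^{-1}\le0.71A\psi_0\,d(19/9)\le5.516$. Equations~\eqref{eq:U} and \eqref{eq:Ubounds} also give $G\ge17.06$ in the band. Equation~\eqref{eq:ratioexact} now yields the first line of Eq.~\eqref{eq:gain}.

The same argument gives a bound for any mass. Equations~\eqref{eq:Ybounds}--\eqref{eq:U} imply $-2.04\le\dot U/U\le3.35$, so $|x-k|\le8.95$ and $|R'|\le\frac23+22z$. Hence
\begin{equation}
\sigma(\gs)\ge\left[A\psi_0\left(7.2\times10^{-5}+0.030\,z_0\right)\right]^{-1}.
\label{eq:allmass}
\end{equation}
With Eq.~\eqref{eq:ratio}, this gives $\sigma(\ln\rs)\ge2$ for GWSat alone whenever $100\le m_1/\Ms\le400$.

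\emph{GWSat with the ground network.} We return to $m_1=100\Ms$. Let $\mathrm E_A$ be the average in Eq.~\eqref{eq:avg} for $\ell_A$, with $\mathcal L=L$ and $F_0=e^{-bx}$. Let $\mathrm E_\Delta$ be the average for $\ell_\Delta$, with $\mathcal L=(D+b)L$ and $F_0\propto xe^{-bx}$. We have
\begin{equation}
L(xe^{-bx})=Pe^{-bx}(x-4.637),\qquad Le^{-4x/9}=-\tfrac{11}{532}Pe^{-bx}\,z/z_0 .
\end{equation}
Equation~\eqref{eq:values} therefore gives
\begin{equation}
\mathrm E_A[x]=1.601,\qquad\mathrm E_A[z]\le0.0053,\qquad\mathrm E_\Delta[z]\le0.0065 .
\end{equation}
In particular $\mathrm E_A[U]\ge0.994$.

Now choose $\kappa$ so that $\ell_A(\chi)=0$, which means $\mathrm E_A[R]=0$. By Eq.~\eqref{eq:Ubounds},
\begin{equation}
|k-1.601|\le\frac{(4.45\times1.25+7.8)\,\mathrm E_A[z]}{0.994}<0.072,
\end{equation}
so $\kappa\le18.21$.

We next bound $(x-k)\theta U$ from below. It is nonnegative for $x<k$, by Eq.~\eqref{eq:Usmall}. It is at least $-3.1\times1.1z$ for $k\le x\le4.6$. For $4.6\le x\le6.05$, Eq.~\eqref{eq:thU} gives $\theta U\ge-0.1z$, so the same bound holds. Thus $R'\ge\frac23-13.2z$ on $[0,6.05]$, and
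\begin{equation}
\ell_\Delta(\chi)=0.4226\,\psi_0\,\mathrm E_\Delta[R']\ge0.2451\,\psi_0 .
\end{equation}

The functional $\ell'=\ell_\Delta-\lambda\ell_A$, with $\lambda=\ell_\Delta(\psi)/\ell_A(\psi)$, annihilates $\psi$ and all the vacuum terms. It responds only to the slope, with $\ell'(\dot\psi)=\ell_\Delta(\chi)$. Moreover $|\lambda|=0.4226\,|\mathrm E_\Delta[\frac53\theta U]|/\mathrm E_A[U]\le0.006$. Equation~\eqref{eq:variances} then gives
\begin{equation}
\sigma(\gs)\le\frac{1470+0.006\times990}{0.2451\,A\psi_0}\le0.083 .
\end{equation}
Finally, $\ell_A$ measures $\frac29\delta\ln\rs+\kappa\,\delta\gs$ with error at most $990/(0.994A\psi_0)<0.014$. Hence
\begin{equation}
\sigma(\ln\rs)\le\tfrac92\,(18.21\times0.083+0.014)<6.9,
\end{equation}
which completes the proof of Eq.~\eqref{eq:gain}.

Above 7 Hz the DM phase is below $0.04$ rad. The ground detectors help by fixing vacuum terms that would otherwise imitate the spike in the GWSat band. If their amplitude noise were twice the envelope~\eqref{eq:ground}, the ground values of $V_i$ would be four times larger. The same steps would still give reductions of at least $28\%$ for $\gs$ and $22\%$ for $\ln\rs$.

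\subsection{The density at a pivot radius}

Although $\rs$ is poorly determined, the density deep inside the spike is well measured. In analogy with the pivot redshift of dark energy surveys~\cite{DETF}, define $r_*$ by
\begin{equation}
\ln(r_{\rm sp}/r_*)+0.085=\mathrm E[\hat G].
\end{equation}
Since $\hat G\ge15$, we have $r_*<4\times10^{-7}r_{\rm sp}$. By Eq.~\eqref{eq:drho}, the form~\eqref{eq:moment} becomes
\begin{equation}
\|\Pi\psi\|^2\left\{[\delta\ln\rho(r_*)]^2+{\rm Var}(\hat G)\,(\delta\gs)^2\right\}.
\end{equation}
So $\ln\rho(r_*)$ is uncorrelated with the slope, and its error is $1/\|\Pi\psi\|$.

For $m_1\le400\Ms$, the bins of $\ell_C$ lie below $f_{\rm ISCO}$ and have $z\le11$. Hence $\ell_C(\psi)=\psi_0\mathrm E_C[U]\ge0.78\psi_0$. Since $\ell_C(\psi)=\ell_C(\Pi\psi)\le V(\ell_C)^{1/2}\|\Pi\psi\|/A$, the multiband error obeys
\begin{equation}
\boxed{\;\sigma\big(\ln\rho(r_*)\big)\le\frac{1055}{0.78\,A\psi_0}\;}\qquad(100\le m_1/\Ms\le400).
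\label{eq:pivot}
\end{equation}
The bound falls from $1.9\%$ at $100\Ms$ to $0.81\%$ at $400\Ms$, with the slope and all five vacuum parameters marginalized.

\section{Conclusion}
\label{sec:conclusion}

We have bounded the Fisher errors on a dynamic DM spike analytically, keeping the full broken power law of Ref.~\cite{Coogan}. For any network observing above $0.1$ Hz, the error on $\ln\rs$ is between 67 and 113 times the error on $\gs$.

Our results change the picture in Ref.~\cite{Tahelyani} in two ways. GWSat does not reach $1\%$ on $\rs$ for primaries of $100$--$300\Ms$, even with the coalescence time and phase known. Ground-based detectors also matter much more once the vacuum parameters are marginalized. For a $100\Ms$ primary they reduce both errors by over $50\%$, compared with the reported gains of over $15\%$ for $\gs$ and under $0.1\%$ for $\rs$. The absolute errors are larger than in that study, which marginalized over fewer parameters. The quantity that can be measured at the percent level is the density at the pivot radius.

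Some limitations remain. We proved the factor of two only for $m_1=100\Ms$. That result and Eq.~\eqref{eq:pivot} assume sky-averaged responses and the envelope~\eqref{eq:ground}. All our bounds concern Fisher errors. An error on $\ln\rs$ above unity signals a long degeneracy, along which priors and curvature will shape the posterior, including that of $\rho(r_*)$. The vacuum phase is truncated at 1.5PN order. As in Ref.~\cite{Tahelyani}, the fit for $f_b$ is used below the masses at which it was calibrated, and the spike is assumed to have survived depletion by earlier inspirals~\cite{Sharpe}.

The argument behind Eq.~\eqref{eq:ratioexact} needs only that $L_S\psi$ has one sign and that $G_S$ lies between positive bounds. It can therefore be tested on improved feedback models and on other environments. Extensions to higher harmonics and eccentric orbits are left for future work.

\begin{thebibliography}{99}
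\bibitem{GW150914} B. P. Abbott \textit{et al.}, Phys. Rev. Lett. \textbf{116}, 061102 (2016).
\bibitem{Hild} S. Hild \textit{et al.}, Class. Quantum Grav. \textbf{28}, 094013 (2011).
\bibitem{Srivastava} V. Srivastava \textit{et al.}, arXiv:2201.10668.
\bibitem{Tahelyani} D. Tahelyani, A. Bhattacharyya, and A. S. Sengupta, arXiv:2411.14063.
\bibitem{Sharma} A. Sharma, D. Tahelyani, A. S. Sengupta, and S. Mitra, arXiv:2601.06956.
\bibitem{Gondolo} P. Gondolo and J. Silk, Phys. Rev. Lett. \textbf{83}, 1719 (1999).
\bibitem{Eda} K. Eda, Y. Itoh, S. Kuroyanagi, and J. Silk, Phys. Rev. D \textbf{91}, 044045 (2015).
\bibitem{Kavanagh} B. J. Kavanagh, D. A. Nichols, G. Bertone, and D. Gaggero, Phys. Rev. D \textbf{102}, 083006 (2020).
\bibitem{Coogan} A. Coogan, G. Bertone, D. Gaggero, B. J. Kavanagh, and D. A. Nichols, Phys. Rev. D \textbf{105}, 043009 (2022).
\bibitem{Cole} P. S. Cole, A. Coogan, B. J. Kavanagh, and G. Bertone, arXiv:2207.07576.
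\bibitem{Wilcox} E. Wilcox, D. A. Nichols, and K. Yagi, arXiv:2409.10846.
\bibitem{Sesana} A. Sesana, Phys. Rev. Lett. \textbf{116}, 231102 (2016).
\bibitem{Datta} S. Datta \textit{et al.}, arXiv:2006.12137.
\bibitem{Gliorio} S. Gliorio, S. Barsanti, A. Maselli, T. P. Sotiriou, L. Speri, and J. Tissino, arXiv:2612.02597.
\bibitem{Karlin} S. Karlin and W. J. Studden, \textit{Tchebycheff Systems} (Interscience, 1966); S. Karlin, \textit{Total Positivity} (Stanford University Press, 1968).
\bibitem{Cutler} C. Cutler and \'E. E. Flanagan, Phys. Rev. D \textbf{49}, 2658 (1994).
\bibitem{DETF} A. Albrecht \textit{et al.}, arXiv:astro-ph/0609591.
\bibitem{Sharpe} C. Sharpe, Y. B. Ginat, T. F. M. Spieksma, A. Heger, and B. Kocsis, arXiv:2609.37234.
\end{thebibliography}

\end{document}
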